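# Shallow-water edge indices for boundary conditions of any order and for curved, inhomogeneous coasts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graf and Tarantola determined when bulk-edge correspondence fails in the odd-viscous shallow-water model. They assumed translation-invariant boundary conditions of order at most one on a straight coast. We remove both restrictions.

For boundary conditions of arbitrary order, we express all four of their indices through signatures of explicit matrices and extend their transition and typicality theorems. The violation is bounded by the total order, and every integer allowed by this bound is typical.

For bounded basins with curved coasts and variable boundary conditions, we determine the essential spectrum and show that the violation is a spectral flow.

## 1. Setting and previous results

Fix $f,\nu>0$ with $4\nu f<1$. The equations
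$$\dot\eta=-\partial_xu-\partial_yv,\qquad \dot u=-\partial_x\eta-(f+\nu\Delta)v,\qquad \dot v=-\partial_y\eta+(f+\nu\Delta)u$$
have the form $i\dot\psi=H\psi$. The upper band of $H$ has Chern number $2$ [GJT].

On the half-plane $y>0$, let $k$ be the momentum along the coast. Write $'=\partial_y$ and put
$$v=iw,\qquad m=f-\nu k^2,\qquad p=\eta-\nu u'.$$
The fibre operator is
$$H(k)(\eta,u,w)=(ku+w',\ k\eta+mw+\nu w'',\ mu-p').\tag{1}$$
Its boundary data are
$$a=(u(0),w(0))^T,\qquad b=(-\nu w'(0),p(0))^T.$$
Inner products are antilinear in the first argument. Integration by parts shows that $\langle\psi,H(k)\psi\rangle-\langle a,b\rangle$ is real. Self-adjoint realizations correspond to two-dimensional spaces of pairs $(a,b)$ on which $\langle a,b\rangle$ is real [GJT, GT].

A *local boundary condition* is a relation
$$A_0(k)a+A_1(k)b=0.$$
Here $A_0,A_1$ are $2\times2$ matrix polynomials, $A_0A_1^*=A_1A_0^*$ for real $k$, and $(A_0,A_1)$ has rank $2$ for all but finitely many $k$. Conditions that agree for all but finitely many $k$ define the same operator and are identified.

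The *order* $d_i$ of row $i$ is the degree of row $i$ of $(A_0,kA_1)$. This is its order as a differential operator in the velocity. The *total order* of a condition is the least value of $d_1+d_2$ over its presentations.

Edge eigenvalues lie in the gap $0<\omega<\Omega(k):=\sqrt{k^2+m^2}$. They form branches, which we count with multiplicity. The indices of [GT] are the following.

- $P$ is the number of branches leaving the rim $\omega=\Omega(k)$ as $k$ increases, minus the number joining it.
- $I$ is the number of branches diverging as $k\to-\infty$, minus the number diverging as $k\to+\infty$.
- $E$ is the same difference for *escapes*, that is, branches with a limit in $(0,\infty)$.
- $B$ is the winding number of $\det U(k)$, where the unitary $U(k)$ maps $b-ia$ to $b+ia$. (The unitary in [GT] differs from $U$ by constant matrix factors.)

The edge index is $M=P+I$. Bulk-edge correspondence is the statement $M=2$.

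Let $\ell_\pm(\omega)$ count the branches whose limit as $k\to\pm\infty$ lies in $(\omega,\infty]$, and set
$$\sigma(\omega)=P+\ell_-(\omega)-\ell_+(\omega).$$
Then $\sigma(\omega)=M$ for large $\omega$, and $\sigma(\omega)=M+E$ for small $\omega>0$.

### Previous results

Graf, Jud and Tauber [GJT] proved violations for a one-parameter family of conditions. Graf and Tarantola [GT] treated all conditions with $d_1,d_2\le1$. These form the families DD, ND/DN and NN, of total order $0$, $1$ and $2$. They charted $(P,I,E,B)$ case by case, finding values $0\le M\le4$. Their main theorems classify the transitions between the regions of the charts, show that only one kind changes $M$, and show that both $M=2$ and $M\ne2$ are typical (Theorem 3.1, Corollary 3.4 and Theorem 3.8 in the arXiv version).

Kellendonk and Stoiber [KS] showed that a relative von Neumann unitary measures the change in the edge invariant between two extensions whose resolvent difference lies in the edge algebra. They also point out that indices which count mergers, such as $M$, are not defined for aperiodic models.

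Bal [Ba] computed the gap current on a half-plane for boundary conditions of any order. It equals a bulk term, plus a winding, plus a correction at infinite momentum. He also determined its range and proved stability under local perturbations. His standing hypotheses are ellipticity and a non-characteristic boundary. Both fail for (1), whose second-order symbol is singular.

## 2. New results

### Boundary conditions of any order

Let $\mathcal T_N$ be the set of triples $(Q_0,Q_1,C)$, with $Q_0,Q_1$ Hermitian $N\times N$ matrices and $C:\mathbb C^N\to\mathbb C^2$, such that
$$\ker C\cap\ker Q_1=0,\qquad \ker C\cap\ker Q(k)=0\quad(k\in\mathbb R),$$
where $Q(k)=Q_0+kQ_1$. A triple defines the boundary condition
$$a=C\xi,\qquad Q(k)\xi=C^*b\qquad\text{for some }\xi\in\mathbb C^N.\tag{2}$$
The case $N=0$ is the Dirichlet condition $a=0$.

Write $n(X)$ for the number of negative eigenvalues of a Hermitian matrix $X$, and $\operatorname{sg}X=n(-X)-n(X)$. Put
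$$e_\pm=\tfrac1{\sqrt2}(1,\pm1)^T,\qquad c_\pm=C^*e_\pm,\qquad K_\pm=\nu c_\pm c_\pm^*,\qquad G_\pm=\pm Q_1-K_++K_-,$$
$$T_\pm(z)=\begin{pmatrix}\pm\frac1{2\nu}-z&c_\mp^*\\ c_\mp&G_\pm\end{pmatrix},\qquad h_\pm=\pm\frac1{2\nu}\,\frac{\det(Q_1-K_+-K_-)}{\det(\pm G_\pm)}.$$
Call the triple *regular* if neither quotient is $0/0$. In that case $h_\pm\in\mathbb R\cup\{\infty\}$.

**Theorem 1.**

(i) The local boundary conditions of total order at most $N$ are exactly those given by triples of size at most $N$.

(ii) For every such condition, with no genericity assumption, $P,I,E,B$ are well defined and
$$|M-2|\le N,\qquad |P-2|\le N,\qquad |M-2-B|\le2.$$

(iii) Each of the following formulas holds whenever the matrices whose inertia it involves are invertible:
$$\begin{aligned}
M&=2+n(G_+)-n(G_-),\\
P&=2+n(Q_1-\sqrt2K_+)-n(-Q_1-\sqrt2K_+),\\
M+E&=1-\operatorname{sg}(Q_1-K_+-K_-),\\
B&=-\operatorname{sg}Q_1.
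\end{aligned}$$

(iv) A regular triple has exactly one escape at $k\to\pm\infty$ if $0<h_\pm<\infty$, and none otherwise. Its height is $h_\pm$. For $\omega>0$ with $\omega\ne h_\pm$,
$$\sigma(\omega)=2+n(T_+(\omega))-n(T_-(\omega)).\tag{3}$$

(v) Every integer in $[2-N,\,2+N]$ is the value of both $M$ and $P$ on a nonempty open subset of $\mathcal T_N$. For $N\ge2$, the constant $2$ in the last bound of (ii) is also optimal.

**Theorem 2.** For $N\ge1$, the set $\mathcal T_N$ is open, dense and connected in the real vector space of all triples. The indices are locally constant off the six walls listed below. Any path with endpoints off the walls has arbitrarily small perturbations that cross the walls transversally and one at a time. A crossing has the following effect, and indices that are not mentioned do not change.

| | Wall | Effect |
|---|---|---|
| (a) | $\det(\pm Q_1-\sqrt2K_+)=0$ | $\Delta P=-\Delta I\in\{1,-1\}$ |
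| (b) | $\det G_\pm=0$ | $\Delta I=-\Delta E\in\{1,-1\}$, and $h_\pm$ passes through $\infty$ |
| (c) | $\det(Q_1-K_+-K_-)=0$ | $\Delta E\in\{2,-2\}$, and both $h_+$ and $h_-$ pass through $0$ |
| (d′) | $\det Q_1=0$ | $\Delta B\in\{2,-2\}$ |

In every order, any path along which $M$ changes meets a wall (b).

Events (a)–(c) are those of [GT]. Their event (d) is a drop in rank of a presentation at a single $k$, which does not occur in the form (2).

The families of [GT] are the triples with $C$ injective. In their notation, ND is $C=(i\bar\alpha,1)^T$ with $Q_1=\lambda$, and NN is $C=1$ with $Q_1=\left(\begin{smallmatrix}\lambda_1&-\bar\mu\\-\mu&\lambda_2\end{smallmatrix}\right)$. For NN, the six determinants above are their $\mathcal M_\mp-\Delta^2$, $\mathcal I_\mp-\Delta^2$, $\mathcal E-\Delta^2$ and $\mathcal B-\Delta^2$.

**Example.** Consider the real second-order conditions
$$u_{xx}+u=-\epsilon\nu v_{xy},\qquad v_{xx}+v=-\epsilon(\eta_x-\nu u_{xy}),\qquad 0<|\epsilon|\nu<1.$$
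They read $(k^2-1)a=\epsilon kb$. A triple is given by $Q(k)=\operatorname{sgn}\epsilon\cdot\big((k-1)1_2\oplus(k+1)1_2\big)$ and $C=\sqrt{|\epsilon|/2}\,(1_2,1_2)$. So $M=-2$ for $\epsilon>0$, and $M=6$ for $\epsilon<0$.

### Curved, inhomogeneous coasts

Let $\mathcal O\subset\mathbb R^2$ be a bounded smooth domain. Orient its boundary $\gamma=\bigcup_l\gamma_l$ with $\mathcal O$ on the left. Let $s$ be arclength, $D=-i\partial_s$, and $\vartheta(s)$ the tangent angle.

On each coast $\gamma_l$, choose a smooth family of regular triples $(Q_0,Q_1,C)(s)\in\mathcal T_{N_l}$. Put
$$\mathcal Q=Q_0+\tfrac12(Q_1D+DQ_1).$$
We impose (2) with $\mathcal Q$ in place of $Q(k)$, and with $a,b$ taken in the frame of the tangent and the inward normal. We assume:

**(U)** On no arc does a nonzero $\xi$ satisfy both $C\xi=0$ and $\mathcal Q\xi=0$.

This holds automatically if $C$ is injective, and hence for the families of [GT] with variable parameters. It also holds for the constant triples constructed in Section 3, which represent every local boundary condition.

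To define the operator, set $\phi_\pm=(u\mp iv)/\sqrt2$ and $D_\pm=-i\partial_x\pm\partial_y$. Let
$$\mathcal V=\{\Psi=(\eta,\phi_+,\phi_-,\xi)\in L^2\oplus H^1\oplus H^1\oplus H^{1/2}(\gamma):\ e^{\pm i\vartheta}\phi_\pm|_\gamma=c_\pm^*\xi\}.$$
On $\mathcal V$ consider the bounded Hermitian form
$$q[\Psi]=\sqrt2\operatorname{Re}\langle\eta,D_+\phi_++D_-\phi_-\rangle+\sum_\pm\pm\big(f\|\phi_\pm\|^2-\nu\|\nabla\phi_\pm\|^2\big)+\langle\xi,\mathcal Q\xi\rangle_\gamma .$$
We identify $q$ with its operator on $\mathcal V$. Let $\iota:\mathcal V\to L^2(\mathcal O)^3$ forget $\xi$. Define
$$H_{\mathcal O}\,\iota\Psi=F\quad\text{whenever}\quad q\Psi=\iota^*F,\ \ F\in L^2(\mathcal O)^3.$$
By integration by parts, this says that $F=H\iota\Psi$ in distributions and that the boundary condition holds weakly.

Given a smooth $g:\overline{\mathcal O}\to U(1)$, define $H_\tau$ for $0\le\tau\le1$ by replacing $\nabla$ with $\nabla+\tau\bar g\nabla g$, both in the bulk and in $\mathcal Q$. This inserts flux through the islands, and $H_1=\bar gH_0g$. Let $\mathrm{Fl}(\omega)$ be the net number of eigenvalues of $H_\tau$ crossing $\omega$ downwards. Let $\deg_lg$ be the winding number of $g$ along $\gamma_l$.

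**Theorem 3.**

(i) $H_{\mathcal O}$ is self-adjoint, and
$$\operatorname{spec}_{\rm ess}H_{\mathcal O}=\{0\}\cup\big(\{h_+(s),h_-(s):s\in\gamma\}\cap\mathbb R\big).$$

(ii) Let $\omega>0$ lie outside this set. Then the half-plane index $\sigma(\omega)$ of the triple frozen at $s$ has a constant value $\sigma_l(\omega)$ on each coast, and
$$\mathrm{Fl}(\omega)=\sum_l(\sigma_l(\omega)-2)\deg_lg.$$

(iii) Either the essential spectrum contains a half-line $[\omega_0,\infty)$, or it is bounded above. In the second case, the frozen edge index has a constant value $M_l$ on each coast, and
$$\mathrm{Fl}(\omega)=\sum_l(M_l-2)\deg_lg\qquad\text{for all large }\omega.$$
The second case occurs whenever no frozen triple lies on a wall (b).

Since $\sum_l\deg_lg=0$, the flow compares coasts. On an annulus with one Dirichlet coast, one flux quantum produces a flow equal to the violation $M-2$ of the other coast. This gives $M$ a meaning without translation invariance. Part (iii) also shows that $M$ can change along a coast only if a whole half-line is filled with essential spectrum.

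Flux formulas of this type are known for Dirac operators [Pr, GL]. The link between essential spectrum and loss of ellipticity in mixed-order systems goes back to [GG]. Our proofs use realization theory [Ka], eigenvalue counting by Weyl functions [BHS], and a compactness lemma of Friedrichs [Fr].

## 3. Boundary conditions as Hermitian pencils

For a $2\times2$ matrix $Z$ with $\operatorname{Im}Z\ge0$, put
$$X(k,Z)=Q(k)-C^*ZC.$$
Its eigenvalues $\lambda_j$ lie in the closed lower half-plane. If $\operatorname{Im}Z>0$, it is invertible, because a null vector would lie in $\ker C\cap\ker Q(k)$. Wherever $X$ is invertible, set
$$\theta(k,Z)=-\frac1\pi\sum_j\arg\lambda_j,\qquad \arg\lambda_j\in[-\pi,0].$$
This function is continuous, and it equals $n(X)$ when $Z$ is Hermitian.

Condition (2) gives $\xi=X(k,i)^{-1}C^*(b-ia)$. It is therefore equivalent to $b+ia=U(k)(b-ia)$, where
$$U=1+2iCX(k,i)^{-1}C^*,\qquad \det U=\frac{\det X(k,i)^*}{\det X(k,i)}=e^{2\pi i\theta(k,i)}.\tag{4}$$
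The matrix $U$ is unitary because $\langle a,b\rangle=\langle\xi,Q(k)\xi\rangle$ is real. It is rational in $k$, and hence continuous on $\mathbb R\cup\{\infty\}$. So $B$ is well defined.

**Proof of Theorem 1(i).** We use the following facts from [Ka, Ch. 6].

- If $\mathsf D$ is row-reduced and each row of $\mathsf N$ has lower degree than the same row of $\mathsf D$, then $\mathsf D^{-1}\mathsf N$ is strictly proper. Its McMillan degree is at most the sum of the row degrees of $\mathsf D$.
- Every strictly proper rational matrix has such a fraction with equality.
- Minimal realizations are observable, and any two are related by a unique similarity.

Take a presentation minimizing $d_1+d_2$. Let $(\hat A_0,\hat A_1)$ be the matrix of leading row coefficients of $(A_0,kA_1)$. Its rows are independent, since otherwise a row operation would lower $d_1+d_2$. Also $\hat A_0\hat A_1^*=\hat A_1\hat A_0^*$. Hence
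$$(\hat A_0+i\hat A_1)(\hat A_0+i\hat A_1)^*=\hat A_0\hat A_0^*+\hat A_1\hat A_1^*>0.$$
So $\hat A_0+\zeta\hat A_1$ is invertible for some real $\zeta$. The boundary condition becomes
$$a=R(k)(b-\zeta ka),\qquad R=-(A_0+\zeta kA_1)^{-1}A_1.$$
The matrix $R$ is strictly proper and Hermitian for real $k$. It has a minimal realization $R=C(k-\mathsf A)^{-1}\mathsf B$ of size at most $d_1+d_2$.

The adjoint realization is also minimal. So there is a unique invertible $\mathsf S$ with
$$\mathsf{SA}=\mathsf A^*\mathsf S,\qquad \mathsf{SB}=C^*,\qquad \mathsf B^*\mathsf S=C.$$
By uniqueness, $\mathsf S=\mathsf S^*$. Then $Q_0=-\mathsf{SA}$ and $Q_1=\mathsf S+\zeta C^*C$ give (2). The kernel conditions and (U) follow from the invertibility of $\mathsf S$ and the observability of $(C,\mathsf A)$.

Conversely, take a triple in $\mathcal T_N$. The matrix $Q_1-iC^*C$ is invertible, so $\mathsf S=Q_1-\zeta C^*C$ is invertible for some real $\zeta$. Write $C(Q_0+k\mathsf S)^{-1}C^*=\mathsf D^{-1}\mathsf N$ as in the second fact. Then (2) reads $(\mathsf D+\zeta k\mathsf N)a-\mathsf Nb=0$, which has total order at most $N$. ∎

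## 4. Counting edge eigenvalues

### The Weyl function

In the gap, define the positive numbers
$$r=\sqrt{\Omega^2-\omega^2},\qquad t=\sqrt{1+2\nu(r-m)}.$$
Eliminating $\eta=(ku+w')/\omega$ turns $H(k)\psi=\omega\psi$ into a first-order system for $(u,w,w',p)$. Up to a constant, its characteristic polynomial is
$$(m+\nu\lambda^2)^2+k^2-\lambda^2-\omega^2=(\nu\lambda^2+t\lambda+r)(\nu\lambda^2-t\lambda+r).$$
So the decaying solutions form a two-dimensional space, and all their components satisfy $\nu\psi''+t\psi'+r\psi=0$. Applying this to $w$ and to $p$, and using (1), we get for all $y$
$$(k-\omega t)w'=(\omega^2-k^2)u+\omega(r-m)w,\tag{5}$$
$$(r-m)p=(\nu\omega-m/\omega)w'-m(t+k/\omega)u+\omega tw.\tag{6}$$

Off the Dirichlet spectrum, let $W(k,\omega)$ be the map $a\mapsto b$ on decaying solutions. For $k\ne\omega t$ and $r\ne m$, equations (5) and (6) give
$$W=\frac1{k-\omega t}\begin{pmatrix}\nu(k^2-\omega^2)&\nu\omega(m-r)\\ \nu\omega(m-r)&\nu\omega^2-m\end{pmatrix}+\frac{\omega t}{r-m}\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$

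Fix $\omega\ne\frac1{2\nu}$ and let $k\to\pm\infty$. Then $r\sim-m\sim\nu k^2$ and $t\sim2\nu|k|$, so
$$\frac{W(k,\omega)}{|k|}\to W_\pm(\omega):=\nu(e_+e_+^*-e_-e_-^*)+\frac{e_\mp e_\mp^*}{\pm\frac1{2\nu}-\omega}.\tag{7}$$

For large $|k|$, the matrix $W$ extends continuously to the rim. There $r=0$, $\omega\sim-m\sim\nu k^2$ and $t\sim\sqrt2\nu|k|$, so
$$\frac{W(k,\Omega(k))}{|k|}\to\sqrt2\,\nu\,e_+e_+^*.\tag{8}$$

### The Dirichlet condition

The next lemma agrees with [GT]. We include a direct proof.

**Lemma 4.** For the Dirichlet condition, $P=2$. The only branch reaching infinite momentum is an escape at $k\to+\infty$, of height $\frac1{2\nu}$. Hence $\sigma_{\rm D}(\omega)=1+\mathbf 1_{\omega>1/(2\nu)}$.

*Proof.* By (5) and (6), an eigenvalue requires $r=m$ or $k=\omega t$.

Suppose $r=m$. Then $m>0$, $\omega=|k|$ and $t=1$.

- If $\omega=-k$, then (5) forces $w\equiv0$. Decaying solutions are then parametrized by $(u(0),u'(0))$, so there is a simple eigenvalue. This branch leaves the rim at $k=-\sqrt{f/\nu}$ and ends at $(0,0)$.
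- If $\omega=k$, $a=0$ and $m\ne\nu k^2$, then (6) gives $w'(0)=0$. Hence $w\equiv0$, and then $u\equiv0$ by (6). So this line carries no branch.

Suppose $r\ne m$ and $k=\omega t$. By (5), $w$ is a fixed multiple of $u$, so again there is a simple eigenvalue. We have
$$k^2-\omega^2t^2=(r-m)(r+m-2\nu\omega^2).$$
So, apart from one point, this case is described by
$$k=\omega\sqrt{\frac{1-4\nu f+4\nu^2\omega^2}{1-4\nu^2\omega^2}},\qquad r=2\nu\omega^2-m>0.$$
As $\omega$ increases from $0$ to $\frac1{2\nu}$, the value of $k$ increases from $0$ to $\infty$, and $2\nu\omega^2-m$ increases from $-f$ to $\infty$. This gives one branch, which leaves the rim and tends to $\frac1{2\nu}$. ∎

### Comparison with the Dirichlet condition

Fix a triple. When $\omega$ is an eigenvalue neither for the triple nor for the Dirichlet condition, put
$$\rho(k,\omega)=n\big(X(k,W(k,\omega))\big)\in\{0,\dots,N\}.$$

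**Lemma 5.** At fixed $k$, the edge eigenvalues are isolated. The function $\rho$ is locally constant where defined. The number of eigenvalues in $(\omega_1,\omega_2)$, minus the number of Dirichlet eigenvalues there, equals $\rho(k,\omega_2)-\rho(k,\omega_1)$.

*Proof.* For complex $z$ near $[\omega_1,\omega_2]$, the space of decaying solutions depends analytically on $z$. Its elements satisfy
$$\|b+ia\|^2-\|b-ia\|^2=4\operatorname{Im}\langle a,b\rangle=4\operatorname{Im}z\,\|\psi\|^2.$$
Therefore $V(z):b-ia\mapsto b+ia$ is analytic, and it is unitary for real $z$. For small $\operatorname{Im}z>0$ we also get $\operatorname{Im}W>0$, and
$$\|V(z)\beta\|\ge(1+\delta\operatorname{Im}z)\|\beta\|$$
for some $\delta>0$ and all $\beta\in\mathbb C^2$.

It follows that $\|(V(z)-U)^{-1}\|\le(\delta\operatorname{Im}z)^{-1}$. So the real poles of this inverse are isolated and simple. By the local Smith form, each real zero of $\det(V-U)$ has order $\dim\ker(V-U)$, which is the multiplicity of the eigenvalue. The same holds for the Dirichlet condition, where $U=1$.

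Now $W-i=2i(V-1)^{-1}$. Together with (4), this gives
$$\det X(k,W)=\det X(k,i)\,\det\Big(1-\frac{(W-i)(U-1)}{2i}\Big)=\det X(k,i)\,\frac{\det(V-U)}{\det(V-1)}.$$
So $X(k,W)$ is invertible off the two spectra, and $\rho$ is locally constant.

Move $z$ from $\omega_1$ to $\omega_2$ just above the real axis. The argument of the right side changes by $-\pi$ times the number of zeros minus poles. The argument of the left side changes by $-\pi$ times the change in $\theta(k,W(k,z))$. That change is $\rho(k,\omega_2)-\rho(k,\omega_1)$. ∎

## 5. Proofs of Theorems 1 and 2

**The indices exist.** The points $(k,\omega)$ that are eigenvalues form a semialgebraic set, closed in the gap. So do the double eigenvalues. The fibres are discrete by Lemma 5, and hence finite. By cell decomposition [BCR, Ch. 2], away from finitely many $k$ the eigenvalues form finitely many continuous branches. Each has one-sided limits in $[0,\infty]$. So $P$, $I$ and $E$ are well defined.

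**Two general formulas.** Let $\rho^{\rm top}(k)=\lim_{\omega\uparrow\Omega(k)}\rho(k,\omega)$. Fix $k_0$. Choose $\omega_1$ in the gap, above all eigenvalues of both boundary conditions at $k_0$.

For $k$ near $k_0$, the value $\rho(k,\omega_1)$ is constant. The eigenvalues above $\omega_1$ belong exactly to the branches that reach the rim at $k_0$. By Lemma 5, the jump of $\rho^{\rm top}$ across $k_0$ is therefore the contribution of $k_0$ to $P-P_{\rm D}$. Summing over $k_0$ and using Lemma 4,
$$P=2+\rho^{\rm top}(+\infty)-\rho^{\rm top}(-\infty).\tag{9}$$

Next, let $\omega>0$ differ from $\frac1{2\nu}$ and from all escape heights. Lemma 5 at large $|k|$ gives
$$\ell_\pm(\omega)-\ell_\pm^{\rm D}(\omega)=\rho^{\rm top}(\pm\infty)-\rho(\pm\infty,\omega).\tag{10}$$
Combining (9) and (10),
$$\sigma(\omega)=1+\mathbf 1_{\omega>1/(2\nu)}+\rho(+\infty,\omega)-\rho(-\infty,\omega).\tag{11}$$

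**Proof of Theorem 1(ii).** Since $0\le\rho\le N$, the first two bounds follow from (11) and (9).

For the third, let $\Phi(\zeta)k^d$ be the leading term in $k$ of the polynomial $\det X(k,\zeta)$, with $\zeta$ scalar. Then $k^{-d}\det X(k,\zeta)\to\Phi(\zeta)$ locally uniformly as $k\to\pm\infty$. By Hurwitz's theorem, $\Phi$ has no zero in the open upper half-plane.

Choose a real $\zeta_0$ with $\Phi(\zeta_0)\ne0$. The variation of $\arg\det X(k,\cdot)$ along the segment $[i,\zeta_0]$ has the same limit at $k=+\infty$ and at $k=-\infty$. So (4) gives
$$B=\theta(k,i)\Big|_{-\infty}^{+\infty}=n\big(X(k,\zeta_0)\big)\Big|_{-\infty}^{+\infty}.\tag{12}$$

For $\omega>\frac1{2\nu}$, each matrix $W_\pm(\omega)$ in (7) has one positive and one negative eigenvalue. The same then holds for $W(k,\omega)-\zeta_0$ at large $|k|$. Hence
$$\big|\rho(k,\omega)-n(X(k,\zeta_0))\big|\le1.$$
Comparing (11) at large $\omega$ with (12) gives $|M-2-B|\le2$. ∎

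**Proof of Theorem 1(iv).** The Schur complement of the top left entry of $T_\pm(\omega)$ is $\pm Q_1-C^*W_\pm(\omega)C$. At $\omega=0$ it equals $\pm(Q_1-K_+-K_-)$. Also
$$\det T_\pm(z)=\det T_\pm(0)-z\det G_\pm.$$
So for a regular triple, this determinant vanishes only at $z=h_\pm$, and that zero is simple.

By (7), for all but finitely many $\omega>0$,
$$n(T_+(\omega))=\mathbf 1_{\omega>1/(2\nu)}+\rho(+\infty,\omega),\qquad n(T_-(\omega))=1+\rho(-\infty,\omega).$$
Inserting this into (11) gives (3) for these $\omega$.

Inserting it into (10) shows that $\ell_\pm(\omega)+n(T_\pm(\omega))$ is constant. The function $n(T_\pm(\omega))$ jumps only at $h_\pm$, where it increases by one. This identifies the escapes. Both sides of (3) are thus locally constant away from $h_\pm$, so (3) holds as stated. ∎

**Proof of Theorem 1(iii).** The hypothesis of the first formula makes the triple regular, and so does that of the third. These two formulas follow from (3), by letting $\omega\to\infty$ and $\omega\downarrow0$ and taking Schur complements. The second formula follows from (8) and (9). The fourth follows from (12). ∎

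**Proof of Theorem 2.** A triple lies outside $\mathcal T_N$ exactly when $C\xi=0=Q(k)\xi$ for some $[\xi]\in\mathbb{CP}^{N-1}$ and $k\in\mathbb{RP}^1$, where $Q(\infty)=Q_1$. This is a closed semialgebraic condition. Its codimension is at least
$$4+(2N-1)-(2N-2)-1=4.$$
So $\mathcal T_N$ is open, dense and connected.

Each wall has the form $\det(Q_1-Y)=0$, with
$$Y\in\{\pm\sqrt2K_+,\ \pm(K_+-K_-),\ K_++K_-,\ 0\}.$$
For each $C$, this is a proper algebraic condition on $Q_1$. For $C$ outside a proper algebraic set, the six matrices $Y$ are distinct. The six determinants are then non-proportional irreducible polynomials in $Q_1$. So two walls meet in codimension at least two. The points where some $Q_1-Y$ has corank at least two have codimension at least four.

A generic path avoids these sets and crosses the walls transversally. At each crossing, exactly one eigenvalue of exactly one matrix $Q_1-Y$ changes sign. The table and the last assertion now follow from Theorem 1(iii) and the definition of $h_\pm$. ∎

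**Proof of Theorem 1(v).** The case $N=0$ is Lemma 4. For $N\ge1$, let $c_+$ be the first basis vector and $c_-=0$. Let
$$Q_1=\operatorname{diag}(\lambda,\pm1,\dots,\pm1),\qquad \lambda\in\{-2\nu,0,2\nu\}.$$
In the formulas for $M-2$ and $P-2$, the first entry contributes $1$, $0$ or $-1$ respectively. Each other entry contributes $\mp1$. Every integer in $[-N,N]$ arises in this way. The relevant matrices are invertible, so the value persists on a neighbourhood, and this neighbourhood meets the open dense set $\mathcal T_N$.

Finally, $N=2$, $C=1$ and $Q_1=\frac\nu2\cdot1$ give $M=2$ and $B=-2$. ∎

## 6. Proof of Theorem 3

Absorb the phases $e^{\pm i\vartheta}$ into $c_\pm$. This changes neither $K_\pm$, nor the inertia of $T_\pm$, nor (U). We write $N$ for $N_l$ on $\gamma_l$. The symbol $\equiv$ means equality modulo compact operators. The symbol $\simeq$ denotes an identification that is unitary modulo compact operators.

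Let $\mathcal Z=H^{1/2}(\gamma)$, with norm $\|(1+|D|)^{1/2}\cdot\|$. Let $\Pi_+$ and $\Pi_-$ be the projections onto the subspaces $\mathcal Z_+$ and $\mathcal Z_-$ where $D\ge0$ and $D<0$. Let $\mathcal P:\mathcal Z\to H^1(\mathcal O)$ be harmonic extension. We use three standard facts.

- **(F1)** Smooth matrix functions $F$ on $\gamma$ commute with $\Pi_\pm$ modulo compacts, and compression to $\mathcal Z_\pm$ is a $*$-homomorphism modulo compacts. The compression is Fredholm if and only if $F$ is everywhere invertible. Its index is then $\mp\sum_l\deg_l\det F$ [BS].
- **(F2)** The Dirichlet-to-Neumann map differs from $|D|$ by an operator of order zero [Ta]. Hence $\|\nabla\mathcal Pa\|^2\equiv\|a\|_{\mathcal Z}^2$.
- **(F3)** Let $q$ be bounded, self-adjoint and invertible. Let $g$ be unitary with $[q,g]\equiv0$. The downward spectral flow along any path of compact perturbations from $q$ to $g^*qg$ equals the index of the compression of $g$ to the positive subspace of $q$ [BW, Ph]. By polar decomposition, it suffices that $g$ be invertible and unitary modulo compacts.

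### Step 1. A decomposition of $L^2(\mathcal O)$

We have $D_+D_-=-\Delta$, and $D_+$ and $D_-$ are formal adjoints. Stokes' theorem gives
$$\|D_\pm\phi\|^2=\|\nabla\phi\|^2\mp\langle\phi,D\phi\rangle_\gamma.\tag{13}$$
Let $\mathcal A_\pm=\ker D_\pm\subset L^2(\mathcal O)$. These are the holomorphic and the antiholomorphic functions. By (13), $D_\pm$ maps $H_0^1$, normed by $\|\nabla\cdot\|$, unitarily onto $\mathcal A_\mp^\perp$.

Put $j_\pm=2^{-1/2}D_\mp\mathcal P$. This maps $\mathcal Z$ into $\mathcal A_\pm$. It is onto, because $D_\mp:H^1\to L^2$ is onto (solve Poisson's equation). By (13) and (F2),
$$j_\pm^*j_\pm\equiv\Pi_\pm.$$
So $j_\pm j_\pm^*$ is idempotent modulo compacts. It is invertible on $\mathcal A_\pm$ and zero on $\mathcal A_\pm^\perp$. Hence it equals the projection onto $\mathcal A_\pm$ modulo compacts.

We also have $j_-^*j_+\equiv0$. This is Friedrichs' lemma [Fr], and we recall a proof. Choose $\chi\in C^\infty(\overline{\mathcal O})$ with $\chi=0$ and $D_+\chi=1$ on $\gamma$. If $F\in\mathcal A_+$ is smooth up to the boundary, then $(D_+\chi)F=D_+(\chi F)$ is orthogonal to $\mathcal A_-$. By density, this orthogonality holds for all $F\in\mathcal A_+$. So $F$ and $(1-D_+\chi)F$ have the same projection onto $\mathcal A_-$. By Montel's theorem, multiplication by a continuous function vanishing on $\gamma$ is compact on $\mathcal A_+$. The claim follows.

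Let $\mathcal K$ be the orthogonal complement of the range of $j_+\Pi_++j_-\Pi_-$. It contains $\Delta C_c^\infty(\mathcal O)$, so it is infinite-dimensional. We have shown that
$$L^2(\mathcal O)\simeq\mathcal K\oplus\mathcal Z_+\oplus\mathcal Z_-,\qquad \mathcal A_\mp^\perp\simeq\mathcal K\oplus\mathcal Z_\pm.\tag{14}$$

### Step 2. The form modulo compact operators

Write $\phi_\pm=\phi_\pm^0+\mathcal Pc_\pm^*\xi$ with $\phi_\pm^0\in H_0^1$. Norm $\mathcal V$ by the coordinates
$$(\eta,D_+\phi_+^0,D_-\phi_-^0,\xi)\in L^2\oplus\mathcal A_-^\perp\oplus\mathcal A_+^\perp\oplus\mathcal Z^N.$$
By (14),
$$\mathcal V\simeq\mathcal K^3\oplus\mathcal Z_+^{N+2}\oplus\mathcal Z_-^{N+2}.$$
Call the new coordinates $(\kappa_0,\kappa_+,\kappa_-)$ and $(\alpha_\pm,\eta_\pm,\xi_\pm)$. Then $\xi=\xi_++\xi_-$, and
$$\eta\equiv\kappa_0+j_+\eta_++j_-\eta_-,\qquad D_\pm\phi_\pm\equiv\kappa_\pm+j_\pm\alpha_\pm+\sqrt2\,j_\mp c_\pm^*\xi_\mp,$$
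$$\|\nabla\phi_\pm\|^2\equiv\|\kappa_\pm\|^2+\|\alpha_\pm\|_{\mathcal Z}^2+\|c_\pm^*\xi\|_{\mathcal Z}^2,\qquad \langle\xi,\mathcal Q\xi\rangle_\gamma\equiv\sum_\pm\pm\langle\xi_\pm,Q_1\xi_\pm\rangle_{\mathcal Z}.$$
The forms $\|\phi_\pm\|^2$ are compact.

Substitute these expressions into $q_z:=q-z\iota^*\iota$. Modulo compacts, $q_z$ is the direct sum of the constant matrix $S_0$ on $\mathcal K^3$ and the compressions of $S_\pm$ to $\mathcal Z_\pm^{N+2}$, where
$$S_0=\begin{pmatrix}-z&\frac1{\sqrt2}&\frac1{\sqrt2}\\ \frac1{\sqrt2}&-\nu&0\\ \frac1{\sqrt2}&0&\nu\end{pmatrix},\qquad S_\pm=\begin{pmatrix}\mp\nu&\frac1{\sqrt2}&0\\ \frac1{\sqrt2}&-z&c_\mp^*\\ 0&c_\mp&G_\pm\end{pmatrix}.$$
Here $\det S_0=\nu^2z$. The Schur complement of the top left entry of $S_\pm$ is exactly $T_\pm(z)$. By (F1),
$$q_z\text{ is Fredholm}\iff z\ne0\text{ and }z\ne h_\pm(s)\text{ for all }s.\tag{15}$$

### Step 3. Proof of (i)

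The map $\iota$ is injective on $\ker q_z$, for any $z$. Indeed, $q_z\Psi=0$ and $\iota\Psi=0$ give $C\xi=0$ and $\mathcal Q\xi=0$, so $\xi=0$ by (U).

For nonreal $z$, taking imaginary parts shows that $\iota$ vanishes on $\ker q_z$. So $q_z$ and $q_z^*=q_{\bar z}$ are both injective, and by (15) they are invertible. Hence $H_{\mathcal O}-z$ is onto, with inverse $\iota q_z^{-1}\iota^*$. Since $H_{\mathcal O}$ is symmetric and densely defined, it is self-adjoint.

For real $\omega$,
$$q_\omega=q_i\big(1-(\omega-i)q_i^{-1}\iota^*\iota\big).$$
For bounded operators, $1-XY$ is Fredholm if and only if $1-YX$ is, and the same holds for invertibility. So $q_\omega$ is Fredholm, or invertible, exactly when $1-(\omega-i)(H_{\mathcal O}-i)^{-1}$ is. This in turn holds exactly when $H_{\mathcal O}-\omega$ is. Now (15) gives the essential spectrum.

### Step 4. Proof of (ii)

The matrices $T_\pm(\omega)$ are continuous and invertible along $\gamma$. By (3), $\sigma(\omega)$ is constant on each coast.

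The forms $q^\tau$ of $H_\tau$ depend continuously on $\tau$ and differ from $q$ by compact forms. Condition (U) persists, since the flux can be gauged away on any arc. So Step 3 applies to every $H_\tau$, and the resolvents are norm continuous in $\tau$. Since $H_0$ and $H_1$ have the same spectrum, we may shift $\omega$ slightly and assume that it is not an eigenvalue of either.

We claim that $\mathrm{Fl}(\omega)$ is the downward spectral flow of $q^\tau_\omega$. Inside a strip free of essential spectrum, deform $[0,1]\times\{\omega\}$ into a staircase whose horizontal pieces avoid the spectrum of $H_\tau$. On the horizontal pieces, $q_\omega^\tau$ is invertible. On the vertical pieces, $\iota$ identifies $\ker q_\omega^\tau$ with the eigenspace, and $\partial_\omega q_\omega^\tau=-\iota^*\iota$ is negative definite on that kernel. So the two flows count the same crossings with the same signs.

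Multiplication by $g$ is invertible on $\mathcal V$, and $q_\omega^1=g^*q_\omega^0g$. We have $g\mathcal P\equiv\mathcal Pg$, because the difference takes values in $H_0^1$ and its Laplacian is bounded from $\mathcal Z$ to $L^2$. Also, $[D_\pm,g]:H^1\to L^2$ is compact. So $gj_\pm\equiv j_\pm g$, and likewise for $\bar g$.

Thus, modulo compacts, $g$ is unitary on $\mathcal V$ and acts on each copy of $\mathcal K$ and $\mathcal Z_\pm$ by its compression. Its indices on $\mathcal Z_+$ and $\mathcal Z_-$ are opposite, and it is unitary on $L^2(\mathcal O)$. By (14), its index on $\mathcal K$ is zero.

Modulo compacts, the positive spectral projection of $q_\omega$ is given by those of $S_0$ and $S_\pm$. So (F3) and (F1) give
$$\mathrm{Fl}(\omega)=\sum_l\big(n(-S_-)-n(-S_+)\big)\deg_lg=\sum_l\big(n(S_+)-n(S_-)\big)\deg_lg.$$
Now $n(S_+)=1+n(T_+)$ and $n(S_-)=n(T_-)$. Since $\sum_l\deg_lg=0$, formula (3) gives (ii).

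### Step 5. Proof of (iii)

Each set $h_\pm(\gamma_l)$ is connected in the circle $\mathbb R\cup\{\infty\}$. So if the essential spectrum is unbounded above, it contains a half-line.

Otherwise, take $\omega$ above the essential spectrum. By Theorem 1(iv), no frozen triple has an escape above $\omega$. Hence $\sigma(\omega)=M$ at every boundary point, and (ii) applies.

If no frozen triple lies on a wall (b), then $h_\pm$ are continuous and finite on $\gamma$, and so they are bounded. ∎
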